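\documentclass{article}
\usepackage{indentfirst}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}

\title{When do Points Lie on a Hypersurface?\\ The Bruxelles Problem Without Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bruxelles Problem asks for a synthetic test that decides whether ten points in 3-space lie on a quadric surface. Traves solved it by combining a construction for generic points with an analysis of special cases. We give one construction that uses a single general auxiliary line, never degenerates on distinct points that span 3-space, and produces four points that are coplanar precisely when the ten points lie on a quadric. A single auxiliary point would not suffice. The result extends to $\binom{n+d}{d}$ points on a hypersurface of degree $d$ in $\PP^n$, for all $n,d\geq 2$, where the least number of auxiliary points is exactly $n-1$. If the intermediate spans and intersections are allowed to jump in dimension, then one construction with no auxiliary data decides every configuration over every field. In contrast, plane conics are the only case in which a single Grassmann-Cayley expression in the given points suffices. In particular, no power of the Turnbull-Young invariant has a Cayley factorization.
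\end{abstract}

\section{Introduction} \label{s:intro}

The Bruxelles Problem, posed in 1825, asks for a test, made of lines, planes and their intersections, that decides whether ten points of $\PP^3$ lie on a quadric surface. Its model is the theorem of Pascal, Braikenridge and Maclaurin. In the notation of the Grassmann-Cayley algebra, that theorem says that
\begin{equation} \label{eq:pascal}
(p_1p_2\wedge p_4p_5)\vee(p_2p_3\wedge p_5p_6)\vee(p_3p_4\wedge p_6p_1)
\end{equation}
vanishes precisely when the points $p_1,\ldots,p_6$ of the plane lie on a conic \cite[Section 3.4]{S}. This one formula covers all configurations, however special.

Traves \cite{T} solved the Bruxelles Problem by constructing four test points that are coplanar exactly when the ten points lie on a quadric. His construction applies when three pairs of the points span skew lines and the other four points are not coplanar. It uses several auxiliary points and lines, together with a relabeling and a choice of charts that depend on the configuration. The remaining configurations are handled by a case analysis. Traves also asks for tests for 15 points on a plane quartic and for 20 points on a cubic surface. In this paper we remove the case analysis, in every dimension and degree, and we determine how much auxiliary data is needed to do so.

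Much is known for points in general position. Hesse \cite{H} constructed the quadric through nine points, and Turnbull and Young \cite{TY} wrote the condition on ten points as a bracket polynomial. Traves and Wehlau \cite{TW} gave a straightedge test for ten general points on a plane cubic. Other extensions of Pascal's theorem appear in \cite{CS,CM}. The closest general result is due to Sturmfels and Whiteley \cite{SW}: every multihomogeneous bracket polynomial with integer coefficients can be written using only meets and joins after it is multiplied by a suitable product of brackets. Apel \cite{A} reduced the size of this multiplier in the plane. The Sturmfels-Whiteley theorem already gives a test in every degree, but the test says nothing about the configurations on which the multiplier vanishes. Our aim is to treat those configurations with the same construction as all the others.

Throughout, $n,d\geq 2$, $N=\binom{n+d}{d}$, and $\PP^n$ is projective space over a field $K$. A \emph{flat} is a linear subspace of $\PP^n$, possibly empty. Its \emph{rank} is its dimension plus one. A statement about \emph{general} flats is one that holds on a nonempty Zariski open set, which may depend on the given points. If $K$ is finite, general flats are taken over its algebraic closure.

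\begin{defn}
A \emph{construction} is a fixed finite list of steps. Each step forms the span $A+B$ or the intersection $A\cap B$ of two flats that are inputs or results of earlier steps. A step is \emph{transverse}, for given inputs, if it forms the span of two disjoint flats or the intersection of two flats that together span $\PP^n$.
\end{defn}

Thus a construction has no branches and makes no choices. The constructions below are the same over all fields. Points that are not distinct, or that fail to span $\PP^n$, always lie on a hypersurface of degree $d$. Our first theorem covers all other configurations.

\begin{thm} \label{thm:main}
There is a construction, of length polynomial in $N$, whose inputs are points $p_1,\ldots,p_N$ and one auxiliary flat $O$ of rank $n-1$, with the following property. Whenever the points are distinct and span $\PP^n$, and $O$ is general, every step is transverse and the outputs are points $Q_0,\ldots,Q_n$. These lie on a hyperplane precisely when $p_1,\ldots,p_N$ lie on a hypersurface of degree $d$.

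The rank $n-1$ is optimal. Over an infinite field there is no such construction whose general auxiliary flats have ranks summing to less than $n-1$. This remains true if transversality is weakened to the requirement that the result of each step has the same rank for all these configurations.
\end{thm}

So the least number of auxiliary points is $n-1$. Fifteen points on a plane quartic need one auxiliary point. Ten points on a quadric and twenty points on a cubic surface each need one auxiliary line. If the ranks of the intermediate flats may vary, then the auxiliary flat and all hypotheses on the points can be dropped.

\begin{thm} \label{thm:free}
There is a construction whose only inputs are $p_1,\ldots,p_N$ and whose outputs are flats $Q_0,\ldots,Q_n$, such that for every configuration over every field, the outputs lie in a common hyperplane precisely when the points lie on a hypersurface of degree $d$. The outputs are points whenever each flat of rank $k$, for $1\leq k\leq n$, contains fewer than $kN/(n+1)$ of the $p_j$.

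For fixed $n$, there is also a construction of length polynomial in $d$, with the same inputs, whose single output is a proper flat precisely when the points lie on a hypersurface of degree $d$.
\end{thm}

A \emph{Cayley expression} is a formula in the meet and join of the Grassmann-Cayley algebra, with no sums. Our last theorem shows that formula (\ref{eq:pascal}) has no exact analogue.

\begin{thm} \label{thm:cayley}
Let $K$ be infinite, and let $Z$ be the set of all $N$-tuples of points that lie on a hypersurface of degree $d$.
\begin{enumerate}
\item[(a)] There is a Cayley expression $E(p;O)$, with $O$ of rank $n-1$, that vanishes for all $O$ precisely when $p\in Z$. For $d\geq 3$, auxiliary flats of smaller total rank do not suffice.
\item[(b)] The set $Z$ is the common zero set of finitely many Cayley expressions in the points alone.
\item[(c)] The set $Z$ is the zero set of one Cayley expression in the points alone if and only if $n=d=2$.
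\end{enumerate}
\end{thm}

By part (c), neither the Turnbull-Young invariant nor any power of it is a Cayley expression.

Here is an overview of the method. Once a projective frame is available, von Staudt's arithmetic can evaluate the determinant that detects a hypersurface. The difficulty is to obtain the frame when we do not know which of the points are independent. For Theorem \ref{thm:main} we work in the pencil of hyperplanes through $O$, where certain linear operations never degenerate. We use them to build combinations of all the points, and a valuation argument shows that these combinations are always independent. For Theorem \ref{thm:free} we build a frame for each relevant matroid, and a counting argument shows that spans and intersections can select the correct one.

Section \ref{s:bg} reviews the Grassmann-Cayley algebra and geometric arithmetic. Section \ref{s:flat} gives the construction with one auxiliary flat and extends it to other projectively invariant conditions. Section \ref{s:free} removes the auxiliary flat, and Section \ref{s:lower} proves the lower bounds. The final section lists some questions that we have not settled.

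\section{Arithmetic in Projective Space} \label{s:bg}

\subsection{Meets, joins and poised points}

We need only a few facts about the Grassmann-Cayley algebra \cite[Section 3.3]{S}. A flat of rank $k$ is represented by a nonzero $k$-extensor, unique up to a scalar. The join $A\vee B$, also written $AB$, is nonzero exactly when the two flats are disjoint, and then it represents their span. The meet $A\wedge B$ is nonzero exactly when the two flats span $\PP^n$, and then it represents their intersection. So a construction can be read as a Cayley expression, and the expression is nonzero precisely when all the steps that it uses are transverse. The bracket $[q_0\cdots q_n]$ is the join of $n+1$ points. A product of brackets is their meet, so it is again a Cayley expression.

Let $\Delta$ be the determinant of the $N\times N$ matrix obtained by evaluating the monomials of degree $d$ at $p_1,\ldots,p_N$. In any coordinate system, the points lie on a hypersurface of degree $d$ precisely when $\Delta=0$. As in interpolation theory, we call the tuple $p=(p_1,\ldots,p_N)$ \emph{poised} if $\Delta\neq 0$. A poised tuple consists of distinct points that span $\PP^n$. By Berkowitz's algorithm \cite{B}, $\Delta$ can be computed with a number of additions, subtractions and multiplications that is polynomial in $N$.

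\subsection{Evaluating a polynomial in a frame}

A \emph{frame} is a list of points $e_0,\ldots,e_n,u$, no $n+1$ of which lie on a hyperplane. It determines homogeneous coordinates $X_0,\ldots,X_n$ in which the $e_i$ are the standard basis vectors and $u=e_0+\cdots+e_n$. Given points $p_1,\ldots,p_m$, a \emph{choice of charts} is a function $c:\{1,\ldots,m\}\to\{0,\ldots,n\}$. Write $[q]_i$ for the bracket $[e_0\cdots e_n]$ with $e_i$ replaced by $q$, and set
\begin{equation} \label{eq:gamma}
\Gamma=[e_0\cdots e_n]\,\prod_{i=0}^n[u]_i\,\prod_{j=1}^m[p_j]_{c(j)}.
\end{equation}
Then $\Gamma\neq0$ says that $e_0,\ldots,e_n,u$ is a frame and that $X_{c(j)}$ does not vanish at $p_j$ for any $j$. Scaling that coordinate to $1$ gives the \emph{normalized coordinates} of $p_j$.

The next lemma is von Staudt's arithmetic, in the form that von Neumann \cite{vN} used for frames. We include the proof because we need every step to be transverse.

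\begin{lem} \label{lem:eval}
Fix a choice of charts and a polynomial $f$, with integer coefficients, in the coordinates of $m$ points. There is a construction with inputs $e_0,\ldots,e_n,u,p_1,\ldots,p_m$ such that, whenever $\Gamma\neq0$, all steps are transverse and the outputs are points $Q_0,\ldots,Q_n$. They lie on a hyperplane precisely when $f$ vanishes at the normalized coordinates. The length is polynomial in $m$, $n$ and the number of ring operations needed to compute $f$.
\end{lem}

\begin{proof}
For $i\neq j$, let $(x)_{ij}$ be the point $\langle e_i+xe_j\rangle$, and let $W_{ij}$ be the join of the $e_k$ with $k\neq i,j$. If a point $q$ has $q_i\neq0$, then $qW_{ij}$ is the hyperplane $q_iX_j=q_jX_i$. It misses $e_j$, so
$$e_ie_j\wedge qW_{ij}=(q_j/q_i)_{ij}.$$
This produces the normalized coordinates of the given points and, with $q=u$, the points $(1)_{ij}$. Also $(0)_{ij}=e_i$.

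Two distinct lines in a plane $e_ie_je_k$ can be intersected by transverse steps: join one of them with the remaining $e_\ell$, and meet the resulting hyperplane with the other. For distinct $i,j,k$ and all $x,y$, the points $(x)_{ij}$ and $(y)_{jk}$ are distinct, the line through them is not $e_ie_k$, and
\begin{equation} \label{eq:mult}
(x)_{ij}(y)_{jk}\cap e_ie_k=(-xy)_{ik}.
\end{equation}
Taking $x=y=1$ gives all the points $(-1)_{ik}$. Taking $y=-1$ turns $(x)_{ij}$ into $(x)_{ik}$, and taking $x=-1$ turns $(y)_{jk}$ into $(y)_{ik}$. So a value can be moved to any ordered pair of indices in at most three moves, and (\ref{eq:mult}) gives negatives and products. For differences, form
$$z=(x)_{01}e_2\cap(y)_{02}e_1=\langle e_0+xe_1+ye_2\rangle \quad\text{and then}\quad z\,(1)_{12}\cap e_0e_1=(x-y)_{01}.$$
Here too we only join distinct points and intersect distinct lines, whatever the values of $x$ and $y$. We can therefore construct $Q_1=(f)_{01}$. Put $Q_i=e_i$ for $i\neq1$. These points are dependent precisely when $f=0$.
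\end{proof}

\section{The Construction with One Auxiliary Flat} \label{s:flat}

In this section $p_1,\ldots,p_m$ are any $m\geq4$ distinct points that span $\PP^n$. We fix vectors in $K^{n+1}$ representing them and use the same letters for these vectors. Let $O$ be the flat $\alpha=\beta=0$, where $\alpha$ and $\beta$ are linear forms with indeterminate coefficients, and let $F$ be the field of rational functions in these coefficients over $K$. A Cayley expression that is nonzero over $F$ is nonzero for general $O$.

\subsection{A pencil of hyperplanes}

For $i\neq j$ put
$$\{ij\}=\alpha(p_i)\beta(p_j)-\alpha(p_j)\beta(p_i).$$
This is an irreducible quadratic polynomial, and its coefficients are the Pl\"ucker coordinates of the line $p_ip_j$. So $\{ij\}$ and $\{k\ell\}$ are proportional exactly when the lines $p_ip_j$ and $p_kp_\ell$ coincide. Set $a=p_1$ and $b=\frac{\{13\}}{\{32\}}\,p_2$. Regarding $O$ as a subspace of $F^{n+1}$, we have $F^{n+1}=Fa\oplus Fb\oplus O$. For $j\geq3$, Cramer's rule gives
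\begin{equation} \label{eq:decomp}
\lambda_jp_j=a+x_jb+w_j,\qquad\text{where}\quad \lambda_j=\frac{\{12\}}{\{j2\}},\quad x_j=\frac{\{1j\}\{32\}}{\{j2\}\{13\}},\quad w_j\in O.
\end{equation}
Note that $x_3=1$.

For $x\in F$ and $w\in O$, write $(x;w)=\langle a+xb+w\rangle$ and $(\infty;w)=\langle b+w\rangle$. Let $H_x$ be the hyperplane spanned by $O$ and $(x;0)$. Then $p_1=(0;0)$, $p_2=(\infty;0)$ and $p_j=(x_j;w_j)$. Joining these points to $O$ constructs $H_0$, $H_\infty$ and $H_{x_j}$. We say that a vector $w\in O$ has been \emph{reached} once the point $(0;w)$ has been constructed.

\begin{lem} \label{lem:module}
The vectors $0,w_3,\ldots,w_m$ can be reached. From reached vectors $v$ and $w$ one can reach $w+v$, $w-v$ and $x_jv$. Each operation takes a bounded number of steps, and these steps are transverse for all $v$ and $w$.
\end{lem}

\begin{proof}
For $x,y\in\{0,x_3,\ldots,x_m\}$ we have
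$$(x;w)(\infty;v)\wedge H_y=(y;\,w+(y-x)v)\qquad\text{and}\qquad(0;0)(1;v)\wedge H_\infty=(\infty;v).$$
In each formula the two points are distinct, and one of them lies off the hyperplane, so the steps are transverse. The first formula with $v=0$ turns $(x;w)$ into $(y;w)$. In particular, each $w_j$ can be reached. If $v$ and $w$ have been reached, then we obtain $(1;v)$ and $(x_j;w)$ in the same way, and the second formula gives $(\infty;v)$. Now the first formula with $x=x_j$ and $y=0$ reaches $w-x_jv$. Since $x_3=1$, repeating this gives all the stated operations.
\end{proof}

\subsection{Constructing a frame}

The vectors $w_j$ span $O$, but we do not know which of them form a basis. We will combine all of them, with coefficients that are powers of
$$t=x_4x_5\cdots x_m=\frac{\{32\}^{m-3}\prod_{j\geq4}\{1j\}}{\{13\}^{m-3}\prod_{j\geq4}\{j2\}}.$$

\begin{lem} \label{lem:t}
One of the irreducible polynomials $\{ij\}$ defines a valuation $\nu$ of $F$ with $\nu(t)<0$.
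\end{lem}

\begin{proof}
The numerator and the denominator have the same number of irreducible factors. If the claim fails, then they determine the same lines with the same multiplicities.

Suppose first that $p_3$ lies on $p_1p_2$. Then every line in the denominator contains $p_2$. Hence so does every line $p_1p_j$, and all the points are collinear. This is impossible because they span $\PP^n$.

Suppose next that $p_3$ lies off $p_1p_2$, so that $p_1p_3\neq p_3p_2$. The factor $\{13\}^{m-3}$ then forces $p_1p_j=p_1p_3$ for all $j\geq4$. Likewise $\{32\}^{m-3}$ forces $p_jp_2=p_3p_2$ for all $j\geq 4$. So $p_4$ lies on both lines and equals $p_3$, a contradiction.
\end{proof}

The valuation depends on the configuration, but it is used only in the proofs. The coefficients $s^{kj}$ in the next lemma, and the argument that isolates a leading term, are borrowed from the rank extractor of Gabizon and Raz \cite{GR}.

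\begin{lem} \label{lem:basis}
Let $s=t^{2n}$. The vectors $v_k=\sum_{j=3}^m s^{kj}w_j$, for $k=1,\ldots,n-1$, form a basis of $O$.
\end{lem}

\begin{proof}
The projection $O\to F^{n+1}/\langle p_1,p_2\rangle$ is an isomorphism. By (\ref{eq:decomp}) it sends $w_j$ to $\lambda_j\bar p_j$, where $\bar p_j$ is the class of $p_j$. The vectors $\bar p_j$ span the quotient. In a basis defined over $K$, the determinant of the images of the $v_k$ is
\begin{equation} \label{eq:expand}
\sum_{(j_1,\ldots,j_{n-1})}s^{\,j_1+2j_2+\cdots+(n-1)j_{n-1}}\;\lambda_{j_1}\cdots\lambda_{j_{n-1}}\,\det(\bar p_{j_1},\ldots,\bar p_{j_{n-1}}).
\end{equation}
We may restrict the sum to sequences that index a basis. Each determinant in it is then a nonzero element of $K$.

We claim that exactly one sequence maximizes the exponent of $s$. Sorting an unsorted sequence into increasing order strictly increases the exponent, so it is enough to compare increasing sequences. Let $g_k$ be the largest $g$ such that $\bar p_g,\ldots,\bar p_m$ span a space of dimension at least $n-k$. Then $g_1<\cdots<g_{n-1}$ index a basis, and any basis with indices $j_1<\cdots<j_{n-1}$ satisfies $j_k\leq g_k$ for all $k$. This proves the claim.

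With $\nu$ as in Lemma \ref{lem:t}, we have $\nu(s)\leq-2n$ and $|\nu(\lambda_j)|\leq1$. So the valuation of every other term of (\ref{eq:expand}) exceeds that of the term indexed by $(g_1,\ldots,g_{n-1})$ by at least $2n-2(n-1)>0$. Hence the sum is nonzero.
\end{proof}

By Lemma \ref{lem:module}, the vectors $v_k$ and their sum can be reached by a fixed list of transverse steps, of length polynomial in $m$ and $n$. Now define
\begin{equation} \label{eq:frame}
e_0=p_1,\qquad e_1=p_2,\qquad e_{k+1}=p_1(0;v_k)\wedge H_\infty=\langle v_k\rangle,\qquad u=(1;\,v_1+\cdots+v_{n-1}).
\end{equation}
These steps are transverse because $v_k\neq0$ and $p_1\notin H_\infty$. By Lemma \ref{lem:basis}, they produce the frame belonging to the basis $a,b,v_1,\ldots,v_{n-1}$. The coordinate $X_0$ is nonzero at every $p_j$ except $p_2=e_1$. So we choose the charts $c(2)=1$ and $c(j)=0$ for $j\neq2$. Substituting (\ref{eq:frame}) into (\ref{eq:gamma}) gives a Cayley expression $\Gamma(p;O)$, and we have shown that it is nonzero for general $O$ whenever the points are distinct and span $\PP^n$.

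\subsection{The test points}

\begin{proof}[Proof of the existence statements in Theorems \ref{thm:main} and \ref{thm:cayley}(a)]
Take $m=N$, construct the frame (\ref{eq:frame}), and apply Lemma \ref{lem:eval} with $f=\Delta$. For every $O$ with $\Gamma(p;O)\neq0$, all steps are transverse and the points $Q_0,\ldots,Q_n$ lie on a hyperplane precisely when $\Delta=0$. The length is polynomial in $N$. This is the construction of Theorem \ref{thm:main}.

Now let $E=\Gamma\cdot[Q_0\cdots Q_n]$ and let $p$ be an arbitrary tuple. If $E(p;O)\neq0$ for some $O$, then $\Gamma\neq0$, so Lemma \ref{lem:eval} applies and shows that $p$ is poised. Conversely, a poised tuple consists of distinct spanning points, so $E(p;O)\neq0$ for general $O$.
\end{proof}

The condition $\Gamma(p;O)\neq0$ is itself synthetic. It says that no step degenerates and that certain sets of $n+1$ points do not lie on a hyperplane. An unlucky choice of $O$ is therefore detected when the construction is carried out.

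The frame (\ref{eq:frame}) has nothing to do with hypersurfaces, and it can be used to test several equations at once.

\begin{thm} \label{thm:general}
Let $m\geq4$. Let $f_1,\ldots,f_r$ be multihomogeneous polynomials, with integer coefficients, in the coordinates of $m$ points. Suppose that their common zero set $Y$, over the algebraic closure of $K$, is invariant under projective transformations. Then there is a construction with inputs $p_1,\ldots,p_m,O$ such that, for distinct spanning points and general $O$, all steps are transverse and the outputs are $n+1$ points that lie on a hyperplane precisely when $p\in Y$.
\end{thm}

\begin{proof}
Evaluate each $f_k$ at the normalized coordinates of the points in the frame (\ref{eq:frame}). By invariance, the resulting elements of $F$ all vanish precisely when $p\in Y$. Each of them is a quotient of polynomials of degree at most $B$, where $B$ depends only on $m$, $n$ and the degrees of the $f_k$. So $|\nu(f_k)|\leq B$ whenever the value of $f_k$ is nonzero. For $j\geq 3$, the normalized coordinate $X_1$ of $p_j$ is $x_j$. Hence
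$$f=\sum_{k=1}^r t^{(2B+1)k}f_k$$
is an integer polynomial in the normalized coordinates. Its nonzero summands have distinct valuations, so its value in $F$ is zero precisely when $p\in Y$. Now apply Lemma \ref{lem:eval}.
\end{proof}

For example, the maximal minors of the matrix of monomials give a single test for any number $m\geq N$ of distinct spanning points to lie on a hypersurface of degree $d$.

\section{Removing the Auxiliary Flat} \label{s:free}

\subsection{A frame for each matroid}

Put $\mu=N/(n+1)$. Call an $N$-tuple \emph{stable} if every flat of rank $k$, for $1\leq k\leq n$, contains fewer than $\mu k$ of its points, counted with multiplicity. This is stability in the sense of geometric invariant theory \cite[Chapter 3]{MFK}. For ten points in $\PP^3$ it says that no three coincide, no five are collinear and no eight are coplanar.

Every poised tuple is stable. Indeed, its points impose independent conditions on forms of degree $d$, so a flat of rank $k$ contains at most $\binom{k-1+d}{d}$ of them. The ratio
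$$\frac1k\binom{k-1+d}{d}=\frac{(k+1)\cdots(k+d-1)}{d!}$$
is strictly increasing in $k$, and it equals $\mu$ at $k=n+1$.

The \emph{matroid} of a tuple records which subsets of its points are linearly independent; see \cite{Ox} for the terminology. Stability depends only on the matroid: it says that $|J|<\mu\rk J$ for every nonempty set $J$ of rank at most $n$. Let $\mathcal{M}$ be the finite set of matroids on $\{1,\ldots,N\}$ that come from a stable tuple over some field. They have rank $n+1$ and no loops. The next lemma is a synthetic form of the usual normalization of a matrix along a spanning tree.

\begin{lem} \label{lem:matroid}
For each $M\in\mathcal{M}$ there are a choice of charts and a construction of points $e_0,\ldots,e_n,u$ from $p_1,\ldots,p_N$ alone, such that all steps are transverse and $\Gamma\neq0$ for every tuple with matroid $M$.
\end{lem}

\begin{proof}
Let $e_0,\ldots,e_n$ be the points indexed by a basis of $M$. The matroid determines which coordinates of each $p_j$ vanish in this basis, so it provides a suitable choice of charts. Form a graph on $\{0,\ldots,n\}$ by joining $i$ to $j$ when one of the given points $q$ has $q_iq_j\neq0$. The graph is connected. Otherwise all $N$ points would lie in two complementary coordinate flats, which together contain fewer than $\mu(n+1)=N$ points by stability.

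Choose a spanning tree, and for each of its edges $ij$ choose such a point $q$. The hyperplane $qW_{ij}$ has equation $q_iX_j=q_jX_i$. These $n$ hyperplanes meet in a single point $u$, and all coordinates of $u$ are nonzero. Since $n$ hyperplanes meet in a point, the successive intersections are transverse.
\end{proof}

Follow this construction by that of Lemma \ref{lem:eval} with $f=\Delta$, and call the outputs $Q_0^M,\ldots,Q_n^M$. Write $\Gamma_M$ for the corresponding expression (\ref{eq:gamma}).

\begin{proof}[Proof of Theorem \ref{thm:cayley}(b)]
Let $E_M=\Gamma_M\cdot[Q^M_0\cdots Q^M_n]$ for $M\in\mathcal{M}$. If $E_M(p)\neq0$, then $p$ is poised by Lemma \ref{lem:eval}, whatever its matroid. If $p$ is poised, then its matroid $M$ lies in $\mathcal{M}$ and $E_M(p)\neq0$.
\end{proof}

\subsection{Selecting the correct matroid}

For $M\in\mathcal{M}$ and an arbitrary tuple $p$, we construct a flat $G_M$ as follows. Start with $y_i=p_i$. In one \emph{round}, replace every $y_i$ simultaneously by
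$$y_i\cap\bigcap_{C\ni i}\ \sum_{j\in C\setminus\{i\}}y_j,$$
where $C$ runs over the circuits of $M$ that contain $i$. Perform $N$ rounds, and let $G_M$ be the span of the resulting flats $y_i$. If $p$ has matroid $M$, then nothing changes and $G_M=\PP^n$. The next lemma controls the other matroids. Its proof adapts the familiar slope argument for maps between stable objects.

\begin{lem} \label{lem:select}
Let $S$ be the span of the flats $G_M$, over all $M\in\mathcal{M}$ other than the matroid of $p$. Then $S\neq\PP^n$. If $p$ is stable, then $S$ is empty.
\end{lem}

\begin{proof}
Fix $M\in\mathcal{M}$. Each $y_i$ is always either $p_i$ or empty, so after $N$ rounds a further round would change nothing. Thus $y_i\subseteq\sum_{j\in C\setminus\{i\}}y_j$ for every circuit $C$ and every $i\in C$. It follows that for any flat $W$, the set $I(W)=\{i:y_i\subseteq W\}$ is closed in $M$. Put $\rho=\rk(W+G_M)-\rk W$. Adjoining $\rho$ suitable points $y_i$ to $W$, one at a time, gives a chain of closed sets from $I(W)$ to $\{1,\ldots,N\}$ with $\rho$ strict inclusions. Therefore
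\begin{equation} \label{eq:rank}
\rk_M I(W)\leq n+1-\rho.
\end{equation}

We first show that $G_M=\PP^n$ forces $p$ to have matroid $M$. Taking $W$ empty in (\ref{eq:rank}) shows that $I(W)$ has rank zero, so no $y_i$ is empty. Hence every circuit of $M$ is dependent in $p$, and sets that are independent in $p$ are independent in $M$. Taking $W$ to be the span of the points indexed by a set $J$ gives $\rk_MJ\leq\rk W$. So sets that are independent in $M$ are independent in $p$.

Now let $M$ differ from the matroid of $p$, and let $W$ be a flat that does not contain $G_M$. Then $1\leq\rho\leq n$. By (\ref{eq:rank}) and the stability of $M$, we have $|I(W)|<\mu(n+1-\rho)=N-\mu\rho$. So more than $\mu\rho$ of the points $p_i$ lie in $W+G_M$ but not in $W$.

Starting from the empty flat, build $S$ by adding the flats $G_M$ one at a time. Each increase of the rank by $\rho>0$ brings in more than $\mu\rho$ new points. So either $S$ is empty, or it contains more than $\mu\rk S$ of the points. This excludes $S=\PP^n$, since $\mu(n+1)=N$. If $p$ is stable, it also excludes every nonempty proper flat.
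\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:free}]
Define
$$Q_i=\sum_{M\in\mathcal{M}}\left(G_M\cap Q_i^M\right),\qquad i=0,\ldots,n,$$
where each $Q_i^M$ is computed by spans and intersections, whether or not they are transverse. If $p$ is stable with matroid $M$, then Lemma \ref{lem:select} gives $Q_i=Q_i^M$. By Lemmas \ref{lem:matroid} and \ref{lem:eval}, these are points, and they lie on a hyperplane precisely when $\Delta=0$. If $p$ is not stable, then it lies on a hypersurface of degree $d$. Its matroid is not in $\mathcal{M}$, so all the $Q_i$ lie in the proper flat $S$.
\end{proof}

\subsection{A construction of polynomial length}

The set $\mathcal{M}$ is very large. When $d$ is large compared with $n$, we can replace it by a vote. We first remove the choice of charts from Lemma \ref{lem:eval}.

\begin{lem} \label{lem:nocharts}
There is a construction of length polynomial in $N$, whose inputs are arbitrary points $e_0,\ldots,e_n,u$ and $p_1,\ldots,p_N$, and whose output equals $\PP^n$ precisely when $e_0,\ldots,e_n,u$ is a frame and $p$ is poised.
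\end{lem}

\begin{proof}
Suppose first that we have a frame, and let $L_i$ be the coordinate hyperplane $X_i=0$. For a point $q$, put
$$z_i=e_i\cap\bigl(L_i+(q\cap L_0\cap\cdots\cap L_{i-1})\bigr),\qquad R_i=z_i+\sum_{j\neq i}\Bigl(e_j\cap\bigl(z_i+(1)_{ij}\bigr)\Bigr).$$
If $q_i$ is the first nonzero coordinate of $q$, then $z_i=e_i$ and $R_i=\PP^n$. Otherwise $z_i$ and $R_i$ are empty. Fix $j$. For each $i$, carry out the steps of Lemma \ref{lem:eval} that produce $(q_j/q_i)_{01}$ when $q_i\neq0$, and intersect the result with $R_i$. The span of these $n+1$ flats is the point of $e_0e_1$ that represents $q_j$ divided by the first nonzero coordinate of $q$.

Do this for every coordinate of every given point, and evaluate $\Delta$ as in Lemma \ref{lem:eval}. Then $Q_0+\cdots+Q_n=\PP^n$ precisely when $p$ is poised. Finally, intersect this span with the spans of all the sets of $n+1$ points among $e_0,\ldots,e_n,u$. This changes nothing for a frame, and it makes the output a proper flat in all other cases.
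\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:free}]
Fix $n$. For the finitely many degrees $d<n^22^{n+1}$, use the span of the outputs in the first part. Now assume that $d\geq n^22^{n+1}$. Let $\ell=N^{n+1}$ and $h=\lceil\ell/2^{n+1}\rceil$.

Take a network of at most $\ell^2$ comparators that sorts $\ell$ numbers, such as bubble sort. Replace each minimum by an intersection and each maximum by a span, and let $\theta$ be the output in the $h$-th smallest position. The construction $\theta$ is monotone in its $\ell$ input flats, and it returns the $h$-th smallest input when the inputs form a chain. Comparing with inputs taken from the chains $\{W,\PP^n\}$ and $\{\emptyset,\PP^n\}$ gives two facts. If at least $h$ inputs lie in a flat $W$, then so does the output. If fewer than $h$ inputs differ from $\PP^n$, then the output is $\PP^n$.

For a flat $X$, let $\tau(X)$ be the result of applying $\theta$ to the $\ell$ flats
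$$(X\cap p_{j_0})+\cdots+(X\cap p_{j_n}),\qquad 1\leq j_0,\ldots,j_n\leq N.$$
For each list $\phi$ of $n+2$ of the given points, let $T_\phi$ be the output of Lemma \ref{lem:nocharts} with $\phi$ as the proposed frame. Our output is $T=\sum_\phi\tau(T_\phi)$. For fixed $n$, the length of this construction is polynomial in $N$, and hence in $d$.

Suppose that $p$ is poised. Then every hyperplane contains at most $\binom{n-1+d}{d}=\varepsilon N$ of the points, where $\varepsilon=n/(n+d)$. Choose a basis among the points. Since $(n+1)\varepsilon<1$, some point lies off all its coordinate hyperplanes. So some $\phi$ is a frame, and $T_\phi=\PP^n$. In a random sequence of $n+1$ of the points, each of the last $n$ terms lies in the span of its predecessors with probability at most $\varepsilon$. So the fraction of sequences that fail to span is at most $n\varepsilon<2^{-(n+1)}$. Hence $\tau(\PP^n)=\PP^n$, and $T=\PP^n$.

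Suppose that $p$ is not poised, so that every $T_\phi$ is a proper flat. If some hyperplane $H$ contains at least half of the points, then for every $X$ at least $h$ of the inputs to $\theta$ lie in $H$. Hence $T\subseteq H$. Otherwise each $T_\phi$ misses more than half of the points. Then at least $h$ of the inputs defining $\tau(T_\phi)$ are empty, and so $T$ is empty.
\end{proof}

\section{Lower Bounds} \label{s:lower}

In this section $K$ is infinite. No nonzero form vanishes at all points of $\PP^n$, so any set of points that imposes independent conditions on forms of degree $d$ extends to a poised tuple. This applies to the $n+1$ coordinate points, and to any $d+1$ or fewer distinct collinear points.

The obstruction lies in the first steps of a construction. White's algorithm for multilinear Cayley factorization \cite{W} also begins with the innermost joins of an expression.

\begin{lem} \label{lem:stuck}
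Let $\mathcal{C}$ be a set of $N$-tuples of distinct points. Suppose that any four prescribed points are collinear in some member of $\mathcal{C}$, and that any three prescribed points are not collinear in some member. Consider a construction with auxiliary flats of total rank at most $n-2$, in which the result of each step has the same rank for all members of $\mathcal{C}$ and general auxiliary flats. Then, for these inputs, each result is the span of a fixed set of inputs that includes at most two of the $p_j$, and the two operands of a step never span $\PP^n$.
\end{lem}

\begin{proof}
We use induction along the construction. Let $A$ and $B$ be the operands of a step. They are spanned by fixed sets of inputs, which together consist of auxiliary flats of total rank $k\leq n-2$ and a set $J$ of at most four of the points.

Suppose that $|J|\geq3$. Since the auxiliary flats are general and $k+3\leq n+1$, the rank of $A+B$ is $k+2$ when the points of $J$ are collinear, and it is at least $k+3$ when they are not. The ranks of $A$ and $B$ are constant, so the rank of $A\cap B$ varies as well. This contradicts the hypothesis, whichever operation the step performs.

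Hence $|J|\leq2$. The inputs involved then span a flat of rank $k+|J|\leq n$, so they are independent. It follows that $A+B$ and $A\cap B$ are spanned by the union and the intersection of the two sets of inputs.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
The rank of the result of a transverse step is determined by the ranks of its operands, so it is enough to treat the weaker requirement. Suppose that the auxiliary flats have total rank at most $n-2$. Since $N\geq n+4$, Lemma \ref{lem:stuck} applies to the set of all tuples of distinct spanning points. Each output is a point, so it is one of the inputs. Thus the outputs involve at most $n+1$ of the $p_j$.

Place $n+1$ of the points, including these, at the coordinate points. The remaining points can be chosen to make the tuple poised. They can also be chosen as new distinct points of the hyperplane $X_0=0$, and then the tuple lies on the hypersurface $X_0X_1^{d-1}=0$. With auxiliary flats that are general for both tuples, the construction gives the same outputs in the two cases. This is a contradiction.
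\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:cayley}(a), and of Theorem \ref{thm:cayley}(c)]
Let $E$ be a Cayley expression that vanishes for all values of its auxiliary flats, if it has any, precisely when $p\in Z$. Then $E$ involves every $p_j$. Otherwise we could start with a poised tuple and move an unused point onto another point without changing $E$. Also, all steps of $E$ are transverse for every poised tuple and general auxiliary flats.

Let $d\geq3$, and suppose that the auxiliary flats have total rank at most $n-2$. This includes the case of no auxiliary flats. A poised tuple may have any four prescribed points collinear, so Lemma \ref{lem:stuck} applies to the set of poised tuples. It shows that no meet in $E$ can be transverse. So $E$ is a join of inputs, and by the same lemma it involves at most two of the $p_j$. This is a contradiction.

Let $d=2$ and $n\geq3$, with no auxiliary flats. A nonzero subexpression in at most two of the points contains no meet, so it is a point $p_i$ or a line $p_ip_j$. A minimal subexpression that involves at least three points is therefore the join or meet of two such flats, and it involves three or four points. Choose a poised tuple in which three of these are collinear. The points involved are dependent, so the join vanishes. They span at most a plane, so the meet vanishes too. Thus $E$ vanishes on a poised tuple, a contradiction.

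In the remaining case $n=d=2$, the required expression is (\ref{eq:pascal}).
\end{proof}

\section{Open Problems and Further Reading}

The bound in Theorem \ref{thm:main} is sharp for all $n$ and $d$, but the bound in Theorem \ref{thm:cayley}(a) is proved sharp only for $d\geq3$. The difference is that a Cayley expression is allowed to degenerate whenever the points lie on a hypersurface, and four collinear points already force the whole tuple to lie on a quadric. For ten points in $\PP^3$, an expression with two auxiliary points exists and an expression with none does not. We do not know whether there is one with a single auxiliary point.

Our constructions evaluate a determinant, and they are far longer than Pascal's. Theorem \ref{thm:cayley}(c) shows that a Cayley factorization of the Turnbull-Young invariant needs a nonconstant multiplier. What is the least possible degree of that multiplier? General upper bounds are given in \cite{SW}, and in \cite{A} for the plane.

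The construction in the second part of Theorem \ref{thm:free} has polynomial length only when $n$ is fixed. Is there a construction without auxiliary data whose length is polynomial in $N$ for all $n$ and $d$? Quadrics in $\PP^n$ are the natural case to try first.

Richter-Gebert's book \cite{RG} gives a full account of von Staudt's constructions and their relation to brackets, and Sturmfels \cite[Chapter 3]{S} discusses Cayley factorization.

\end{document}
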